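# Beyond the top view: the decidability boundary for pebble automata that compare two data values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan proved that emptiness is decidable for top view weak pebble automata, and suggested that this class marks the boundary of decidability. We give a strictly larger class of ordinary weak pebble automata that is still decidable, determinizable and closed under Boolean operations. It expresses first-in-first-out service, which alternating one-register automata and data automata cannot express. Its emptiness problem is $\mathbf F_{\varepsilon_0}$-hard, whereas Tan's is Ackermannian.

We also locate the boundary exactly. Replace Tan's equality test by any comparison of two values that is computed from the unread input by a finite update rule. Emptiness is decidable if and only if the finite structures produced by the comparison are labelled well-quasi-ordered. For comparisons computed by a finite monoid, this holds exactly when the monoid satisfies $xyx=xxy$ or satisfies $xyx=yxx$.

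## 1. Known results

A *data word* is a finite sequence of pairs $(\gamma,d)$, with a label $\gamma$ from a finite alphabet and a value $d$ from an infinite set $D$. Weak pebble automata (weak PA) were introduced by Neven, Schwentick and Vianu [15]. Their pebbles obey a stack discipline. The newest pebble is the head, it moves only to the right, and a new pebble is placed at the head's position. The head can test its value for equality with the values under the other pebbles.

Tan [22] proved that emptiness is undecidable with three pebbles. His main theorem concerns *top view* automata, whose head may compare its value only with that of the preceding pebble.

> For any number of pebbles, top view weak PA have decidable emptiness. Their alternating, nondeterministic and deterministic versions are equivalent. They capture $\mathrm{LTL}^\downarrow_1$, future-time temporal logic with one freeze register.

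His proof translates them into one-way alternating one-register automata. Emptiness for those is decidable [8] and Ackermann-complete [12]. Figueira [11] showed that it stays decidable when the operations *guess* and *spread* are added. The other main decidable model is that of data automata [4], equivalently class memory automata [2]; see [13] for recent work in that direction. I know of no earlier decidable extension of the top view class within weak PA.

A different line of work enriches the input. One-register formalisms remain decidable when the data come with a fixed order [11], a fixed nesting [7], or another suitably well-quasi-ordered structure [3]. Lasota [14] conjectured that, for Petri nets with homogeneous data, well-quasi-ordering is also necessary for decidability. These works inspired our criterion. Our inputs, however, are plain data words. The structure on the values is computed from the unread suffix and changes from position to position.

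## 2. The model and the new results

### Comparators

A *structure* with a finite colour set $C$ is a set $X$ with a map $S:X^2\to C$. An *embedding* is an injection preserving colours. The *type* $\mathrm{tp}_S(\bar a)$ of a tuple consists of its equalities and all the colours $S(a_i,a_j)$.

A class of finite structures or graphs is *labelled-wqo* if the following holds for every finite label set. In every infinite sequence of members with labelled elements, some term embeds into a later term, preserving labels.

A **comparator** $T$ consists of a finite alphabet $\Sigma$, a finite colour set $C$, an initial colour $c_0$ and a finite table $\delta$. It assigns to each data word $w$ over $\Sigma$ a structure $T_w$ on $D$:
$$T_\varepsilon(a,b)=c_0,\qquad T_{(\sigma,d)w}(a,b)=\delta\big(\sigma,\mathrm{tp}_{T_w}(a,b,d)\big).$$
Let $\mathrm{Age}(T)$ be the class of finite structures that embed in some $T_w$. Call $T$ **tame** if $\mathrm{Age}(T)$ is labelled-wqo.

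A comparator is a **scanner** if the new colour of $(a,b)$ depends only on its old colour, on $\sigma$, and on whether $d=a$ and whether $d=b$.

### Automata

A **$k$-pebble $T$-automaton** has a finite input alphabet $\Gamma$ and a map $\pi:\Gamma\to\Sigma\cup\{\varepsilon\}$. The map acts on data words by relabelling or erasing positions, and determines what the comparator sees.

The input ends with a marker $\triangleright$. Pebbles are numbered $1,\dots,k$ in order of placement, and pebble 1 starts at the first position. Suppose the head is pebble $i$, it reads $(\gamma,d)$, and the rest of the word is $v$. Let $a$ be the value under pebble $i-1$, with $a=d$ if $i=1$. The automaton *observes*
$$\big(\gamma,\ \mathrm{tp}_{T_{\pi(v)}}(a,d)\big).$$
At the end marker it observes only $\triangleright$.

A transition reads the state, $i$ and the observation. It changes the state and performs *stay*, *right*, *place* or *lift*. No transition lifts pebble 1, places pebble $k+1$ or passes $\triangleright$. The finitely many states are existential, universal or final, and acceptance is by finite computation trees.

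If $T$ has one colour, the type only says whether $a=d$, and we obtain Tan's model. (His left end marker is redundant: a pebble on it can be simulated by a pebble on the first position and a flag in the state.)

**Theorem 1 (the exact boundary).** *Let $T$ be any comparator.*

1. *For fixed $\Gamma,\pi,k$, alternating, nondeterministic and deterministic $k$-pebble $T$-automata accept the same languages. This class is effectively closed under Boolean operations. It contains all top view weak $k$-PA languages. It also contains all languages of $\mathrm{LTL}^\downarrow_1$ sentences of freeze depth less than $k$, even with atoms for the observed type of the register value and the current value.*
2. *The following are equivalent:*
   - *(a) $T$ is tame;*
   - *(b) emptiness is decidable for $T$-automata with any number of pebbles;*
   - *(c) emptiness is decidable for deterministic 2-pebble $T$-automata.*

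*A single algorithm, taking $T$ as part of its input, works for all tame $T$.*

Tan's theorem is the one-colour case of part 1 and of (a)⇒(b).

### An explicit larger class

Let $\Sigma=\{0,\dots,h\}$, viewed as priorities. If $a$ occurs in $w$, let $\mathrm{first}(a)$ be its first position, and let $\mu(a)$ be the largest priority in $[1,\mathrm{first}(a)]$. Otherwise put $\mu(a)=\bot$. If $\mathrm{first}(a)<\mathrm{first}(b)$, let $\mathrm{gap}(a,b)=\mathrm{gap}(b,a)$ be the largest priority in $(\mathrm{first}(a),\mathrm{first}(b)]$.

The colour $P^h_w(a,b)$ records $\mu(a)$ and $\mu(b)$. If $a\ne b$ both occur, it also records which comes first and their gap.

Prepending $(\sigma,d)$ makes $d$ precede every other occurring value $b$, with gap equal to the old $\mu(b)$. It replaces each such $\mu(b)$ by $\max(\sigma,\mu(b))$, sets $\mu(d)=\sigma$, and changes nothing else. So $P^h$ is a scanner.

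We call $P^h$-automata, for arbitrary $h$, **priority view automata**. They can ask which of two values returns first, and for the highest priority between the two returns.

We use the fast-growing complexity classes $\mathbf F_\omega\subsetneq\mathbf F_{\omega^\omega}\subsetneq\mathbf F_{\varepsilon_0}$ of [19]. The first is the Ackermannian class.

**Theorem 2.**

1. *Every $k$-pebble priority view automaton is equivalent to an ordinary weak $(k+1)$-PA.*
2. *Emptiness of priority view automata is decidable. So are inclusion and equivalence for automata with the same $h$ and $\pi$.*
3. *With $h=0$ and two pebbles, they accept a language that no top view weak PA accepts. Nor is it accepted by any data automaton, or by any one-way alternating one-register automaton with equality tests, even with guess and spread.*
4. *Their emptiness problem is $\mathbf F_{\varepsilon_0}$-hard, already with two pebbles.*

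### An algebraic form of the boundary

For a finite monoid $M$, define a scanner $T^M$ over a one-letter alphabet. Its colours are functions $M^2\to M$. The colour $T^M_w(a,b)$ sends $(s,t)$ to the product obtained from $w$ by replacing $a$ with $s$, replacing $b$ (if $b\ne a$) with $t$, and erasing all other values.

**Theorem 3.** *Emptiness of $T^M$-automata is:*

- *$\mathbf F_\omega$-complete if $M$ is commutative;*
- *$\mathbf F_{\omega^\omega}$-complete if $M$ is not commutative but satisfies one of the identities $xyx=xxy$ and $xyx=yxx$;*
- *undecidable otherwise.*

*The lower bounds hold with two pebbles.*

The implication (c)⇒(a) of Theorem 1 needs a new structural result, Proposition 9, which builds on [9, 10]. Theorems 2 and 3 do not depend on those papers.

## 3. A normal form

A *cascade of depth $k$* has finite sets $B_i$, elements $e_i\in B_i$ and tables $\Phi_i$, for $1\le i\le k$. It defines values $\beta_i(v,a)\in B_i$ by
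$$
\begin{aligned}
\beta_i(\varepsilon,a)&=e_i,\\
\beta_i((\gamma,d)v,a)&=\Phi_i\big(\gamma,\ \mathrm{tp}_{T_{\pi(v)}}(a,d),\ \beta_i(v,a),\ \beta_{i+1}((\gamma,d)v,d)\big).
\end{aligned}\tag{1}
$$
Here $\beta_{k+1}$ is constant. For $i=1$ we use the type of $(d,d)$ instead of that of $(a,d)$, so $\beta_1$ does not depend on $a$. A word $u$ is accepted if $\beta_1(u)$ lies in a designated subset of $B_1$.

**Lemma 4.** *Alternating $k$-pebble $T$-automata, cascades of depth $k$ and deterministic $k$-pebble $T$-automata can be translated into each other in elementary time, keeping $\Gamma$ and $\pi$.*

*Proof.* Take an alternating automaton with state set $Q$, and let $X\subseteq Q$. Put pebble $i$, as the head, at the start of $v\triangleright$, with the value $a$ under the preceding pebble. Stop a branch when it lifts pebble $i$, and count it as successful exactly when its new state is in $X$. Let $\beta_i(v,a)(X)$ be the set of states that lead to acceptance under this convention. Then $\beta_i(v,a)$ is one of the finitely many monotone maps $2^Q\to2^Q$.

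Consider the suffix $(\gamma,d)v$ and a set $W\subseteq Q$. Call an applicable transition with target $q'$ *good* in the following cases:

- it stays, and $q'\in W$;
- it lifts, and $q'\in X$;
- it moves right, and $q'\in\beta_i(v,a)(X)$;
- it places a pebble, and $q'\in\beta_{i+1}((\gamma,d)v,d)(W)$.

Then $\beta_i((\gamma,d)v,a)(X)$ is the least $W$ that contains the final states, the existential states with a good transition, and the universal states whose applicable transitions are all good. Indeed, gluing computation trees shows that it is closed under these rules. Conversely, cut a witnessing tree at the nodes where pebble $i$ is again the head at this position. Induction on height shows that its root state lies in every closed $W$.

This gives a recurrence of the form (1). The same rules at $\triangleright$ give the constants $e_i$.

Next we evaluate a cascade deterministically. Pebble $i$ computes $\beta_i$ on the suffix where it is placed. The control keeps a map $f_i:B_i\to B_i$ for it, initially the identity. At a position with observation $(\gamma,\tau)$, it obtains the last argument $y$ of (1) by placing pebble $i+1$; for $i=k$ this argument is constant. It replaces $f_i$ by $f_i\circ\Phi_i(\gamma,\tau,\cdot,y)$ and moves right. At $\triangleright$ it returns $f_i(e_i)$. ∎

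*Proof of Theorem 1(1).* Lemma 4 gives the equivalence of the three versions. Products of cascades give Boolean closure. Top view automata are included because observations contain the equality test.

For a temporal sentence, consider the subformulas lying under exactly $i-1$ freeze quantifiers. Let $\beta_i(v,a)$ list their truth values at the start of $v$ with register value $a$. All entries are false if $v=\varepsilon$. Atoms are read from the observation. The value of $\mathsf X\varphi$ is read from the entry for the shorter suffix, and that of ${\downarrow}\varphi$ from $\beta_{i+1}$. Finally, $\varphi\,\mathsf U\,\psi$ is equivalent to $\psi\vee(\varphi\wedge\mathsf X(\varphi\,\mathsf U\,\psi))$. So the lists satisfy (1). ∎

**Lemma 5.** *If $T$ is a scanner, every $k$-pebble $T$-automaton is equivalent to an ordinary weak $(k+1)$-PA. Conversely, every weak 3-PA is equivalent to a 2-pebble $T$-automaton for some scanner $T$.*

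*Proof.* An observation needs the four colours $T_{\pi(v)}(x,y)$ with $x,y\in\{a,d\}$. An extra pebble scans $v$, comparing its value with $a$ and $d$. For each pair $(x,y)$ it composes the update maps $C\to C$, and at the end applies the result to $c_0$.

Conversely, define the map $\beta_3(v,a,b):2^Q\to2^Q$ for the third pebble as in Lemma 4, where $a,b$ are the values under the other two. Its recurrence makes $T_v(a,b)=\beta_3(v,a,b)$ a scanner. The maps $\beta_1,\beta_2$ form a cascade over this scanner. ∎

Thus Theorem 1 describes where, between Tan's decidable 2-PA and his undecidable 3-PA, decidability is lost.

## 4. Tameness implies decidability

We prove (a)⇒(b) by searching for a universal inductive invariant, in the spirit of [17].

Given a cascade, put
$$U_v(a,b)=\big(T_{\pi(v)}(a,b),\ \beta_1(v,a),\dots,\beta_k(v,a)\big).\tag{2}$$
This is a comparator over $\Gamma$. Indeed, from $\gamma$ and $\mathrm{tp}_{U_v}(a,b,d)$, equation (1) first gives $\beta_i((\gamma,d)v,d)$ for $i=k,\dots,1$, and then gives each $\beta_i((\gamma,d)v,a)$.

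Members of $\mathrm{Age}(U)$ are members of $\mathrm{Age}(T)$ with labels from a fixed finite set. So $U$ is tame whenever $T$ is. Call a colour of $U$ *accepting* if its $\beta_1$ component is. The language is nonempty if and only if some $U_v(a,a)$ is accepting.

For any structure $S$ with the colours of $U$, any $d\in S$ and any $\gamma\in\Gamma$, let $S^{\gamma,d}$ be the result of applying the update table of $U$ to all pairs.

Let $\mathcal N$ be a finite set of nonempty structures, each of size at most $m$. A structure is *$\mathcal N$-free* if no member of $\mathcal N$ embeds in it. Call $\mathcal N$ a *certificate* if:

1. no member of $\mathcal N$ has the initial colour on all its pairs;
2. no one-element structure with an accepting colour is $\mathcal N$-free;
3. whenever $S$ is $\mathcal N$-free and $|S|\le m+1$, every $S^{\gamma,d}$ is $\mathcal N$-free.

These conditions are decidable.

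**A certificate implies emptiness.** By condition 1, $U_\varepsilon$ is $\mathcal N$-free. Suppose $U_v$ is $\mathcal N$-free but $U_{(\gamma,d)v}$ contains a member of $\mathcal N$ on a set $X$. Then the restriction of $U_v$ to $X\cup\{d\}$ violates condition 3. So every $U_v$ is $\mathcal N$-free, and condition 2 gives emptiness.

**If $U$ is tame, emptiness implies a certificate.** Let $\mathcal N$ consist of the minimal finite structures outside $\mathrm{Age}(U)$, up to isomorphism. This set is finite, by an argument going back to Pouzet [18].

Suppose it had distinct members $N_1,N_2,\dots$. Choose $x_i\in N_i$, and pass to a subsequence on which $N_i(x_i,x_i)$ is constant. Each $N_i-x_i$ lies in $\mathrm{Age}(U)$. Label its elements $y$ by $(N_i(x_i,y),N_i(y,x_i))$. Tameness gives a labelled embedding $N_i-x_i\to N_j-x_j$ with $i<j$. It extends to an embedding $N_i\to N_j$, contradicting the minimality of $N_j$.

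The finite $\mathcal N$-free structures are exactly the members of $\mathrm{Age}(U)$. Condition 1 holds because of $U_\varepsilon$, and condition 2 holds by emptiness. For condition 3, if $S$ is a restriction of $U_v$, then $S^{\gamma,d}$ is a restriction of $U_{(\gamma,d)v}$.

The algorithm searches in parallel for an accepted word and for a certificate. Its answer is always correct, and it halts whenever $T$ is tame. ∎

The proof also covers one-way alternating one-register automata with $T$-observations. In (2), replace the $\beta_i$ by the set of states that accept $v$ with register value $a$.

## 5. Programs and undecidability

All our lower bounds use one programming device. A *program* is a finite nondeterministic flowchart that runs on a fixed structure $S$ with universe $D$. It has element variables, initially unassigned, and set variables, initially empty. Its edges carry instructions of three kinds:

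- **pick** $x$, which assigns an arbitrary value to $x$;
- **assume** $\psi$, which blocks unless $\psi$ holds;
- $X:=\{a:\psi(a)\}$.

Here $\psi$ is quantifier-free, with atoms $x=y$, $S(x,y)=c$ and $x\in X$. Atoms with an unassigned variable are false. A program *succeeds* if some run reaches its final location. Programs can clearly copy variables and choose arbitrary finite sets.

**Lemma 6.** *From $T$ and a program one can compute, in elementary time, a deterministic 2-pebble $T$-automaton that is nonempty if and only if the program succeeds on some $T_w$.*

*Proof.* At any moment of a run, the *record* of a value $a$ lists the set variables containing it and the types $\mathrm{tp}(a,x)$ for the assigned element variables $x$. The *global state* consists of the location and the records of the values of the assigned variables. Both range over finite sets.

Encode a step by a position with label $(g,I)$ and value $d$. Here $g$ is the claimed global state before the step and $I$ is the edge taken. The value $d$ is the picked value, and is arbitrary for other instructions. If the claim is correct, then:

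- the truth of an assumed formula is determined by $g$;
- the new record of any $a$ is determined by $g$, $I$, its old record and $\mathrm{tp}(a,d)$;
- the new global state is determined by $g$, $I$ and the new record of $d$.

For the last point, note that after a pick the record of $d$ contains its types with all the other variables.

Use inputs $uw$, where $w$ is over $\Sigma$ and $u$ lists the steps from right to left. Let $\pi$ erase step labels and fix $\Sigma$. Every position of $u$ then observes the same structure $T_w$.

Let $\beta_2(v,a)$ be the record of $a$ after the steps in $v$, computed by trusting the claims. Let $\beta_1(v)$ hold the resulting global state and a flag saying whether any step has occurred. It changes to a permanent error value on a false claim, an illegal step, or a $\Sigma$-position to the left of a step. Accept at the final location. By the three points above this is a cascade of depth 2, and Lemma 4 applies. ∎

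### Enforcing universal statements

A program can make a universal statement true by shrinking a set $Y$. Let $\psi(y_1,\dots,y_s)$ be quantifier-free. It may have other program variables as parameters, but does not mention $Y$. With fresh set variables $V_i$, let $E_{s+1}$ be "assume $\psi$", and let $E_i$ be

> $V_i:=\emptyset$; repeat any number of times { pick $y_i$; $E_{i+1}$; add $y_i$ to $V_i$ }; $Y:=Y\cap V_i$.

We call $E_1$ **enforce** $\psi$. It has two properties.

- After any execution, $\psi$ holds for all tuples from the remaining $Y$. Indeed, $Y$ only shrinks, so downward induction shows that after $E_i$ the formula holds for the current $y_1,\dots,y_{i-1}$ and all $y_i,\dots,y_s\in Y$.
- If $Y$ is finite and $\psi$ already holds for all tuples from it, some execution leaves $Y$ unchanged. Let every loop run through all of $Y$.

### Tracks

**Definition 7.** A class of finite structures or graphs *has tracks* if there is an existential formula $\varphi(\bar x,\bar y)$, with $|\bar x|=|\bar y|$ and finitely many extra unary predicates, such that the following holds. For every $n$, some member, with some choice of the predicates, contains pairwise distinct tuples $\bar p_1,\dots,\bar p_n$ such that, for each $i<n$, the only $\bar y$ satisfying $\varphi(\bar p_i,\bar y)$ is $\bar p_{i+1}$.

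A class *defines paths* if, in the same sense, some existential $\varphi(x,y)$ admits arbitrarily long sequences of distinct elements with $\varphi(p_i,p_j)\Leftrightarrow|i-j|=1$ for $i\ne j$. Such a class has tracks: mark each $p_i$ by $i\bmod3$, and require the mark of $y$ to follow that of $x$.

**Lemma 8.** *If $\mathrm{Age}(T)$ has tracks, emptiness is undecidable for deterministic 2-pebble $T$-automata.*

*Proof.* Write $\varphi=\exists\bar z\,\theta(\bar x,\bar y,\bar z)$ with $\theta$ quantifier-free. We reduce from halting of two-counter machines started at zero. As in the budget technique for lossy counters [21], we simulate the machine with tokens that may be lost, and check afterwards that none was. The program has four phases.

1. Choose a finite set $Y$, finite sets for the unary predicates, and tuples $\bar s,\bar t$. Set $\bar x:=\bar s$, and let $P$ be the set of its entries.
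2. While $\bar x\ne\bar t$, do the following. Pick $\bar x'$. Enforce, over all $\bar y,\bar z$ from $Y$, the formula $\theta(\bar x,\bar y,\bar z)\to\bar y=\bar x'$. Set $\bar x:=\bar x'$ and add its entries to $P$.
3. Set $\mathit{Free}:=P$, and simulate the machine until it halts, using sets $K_1,K_2$ for the counters. An increment moves an element from $\mathit{Free}$ to $K_j$, and a decrement moves one back. The zero branch of a test executes $K_j:=\emptyset$. At the end put $\mathit{Live}:=\mathit{Free}\cup K_1\cup K_2$.
4. Set $\bar x:=\bar s$. While $\bar x\ne\bar t$, pick $\bar y,\bar z$ from $Y$, assume $\theta(\bar x,\bar y,\bar z)$, and set $\bar x:=\bar y$. Require all entries of all visited tuples, including the first and the last, to lie in $\mathit{Live}$.

Suppose the program succeeds on any structure. Let $\bar q_1=\bar s,\dots,\bar q_n=\bar t$ be the tuples visited in phase 2; only the last equals $\bar t$. Within the final $Y$, the only possible successor of $\bar q_i$ is $\bar q_{i+1}$. So phase 4 visits the same tuples, and $P\subseteq\mathit{Live}$. No token was therefore discarded in phase 3. Every zero branch was taken on an empty counter, so the machine halts.

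Conversely, suppose the machine halts. A track of $n$ distinct tuples of length $r$ involves at least $n^{1/r}$ elements. Take a track with enough elements for the halting run, embed its structure in some $T_w$, and let $Y$ be the image. The program can follow the track without shrinking $Y$, simulate the machine exactly, and follow the track again.

Lemma 6 completes the reduction. ∎

## 6. Failure of tameness yields tracks

**Proposition 9.** *Every class of finite structures over a fixed finite colour set that is not labelled-wqo has tracks.*

With Lemma 8 this proves (c)⇒(a). Since (b)⇒(c) is trivial, it completes the proof of Theorem 1.

Lopez conjectured a stronger statement for hereditary graph classes, with paths in place of tracks; see [9]. Dumas and Lopez proved it for classes of bounded clique-width. We must also handle unbounded clique-width.

### Results used

A graph class is *hereditary* if it is closed under induced subgraphs. For disjoint vertex sets $A,B$, let $\mathrm{rk}(A,B)$ be the rank over $\mathbb F_2$ of their adjacency matrix.

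**Fact A** (Dumas–Lopez [9, Theorems 5 and 6]). *A hereditary graph class of bounded clique-width that is not labelled-wqo existentially transduces all finite paths. In our terminology, it defines paths.*

**Fact B** (Oum–Seymour [16, Theorem 5.2 and Proposition 6.3]). *The graphs of a class of unbounded clique-width contain arbitrarily large well-linked sets. A set $W\subseteq V(G)$ is well-linked if every $Z\subseteq V(G)$ satisfies*
$$\mathrm{rk}(Z,V(G)\setminus Z)\ge\min(|W\cap Z|,|W\setminus Z|).$$

An *$(m,r)$-pattern* [10, Definition 3.1], a notion due to Brignall and Cocks, is a graph on $[m]\times[r]$ with *layers* $[m]\times\{j\}$ such that:

- each layer is a clique or an independent set;
- two nonconsecutive layers are fully adjacent or fully nonadjacent;
- for each $j<r$ there is a relation ${\sim_j}\in\{=,\ne,<,\le,>,\ge\}$ such that $(i,j)$ is adjacent to $(i',j+1)$ exactly when $i\sim_j i'$.

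A class is *pattern-free* if, for some $m,r$, no member contains an induced $(m,r)$-pattern.

**Fact C** (Duron–Mählmann–Toruńczyk [10, Separator Lemma]). *For every pattern-free class there are $\kappa\in\mathbb N$ and $f:\mathbb N\to\mathbb N$ with the following property. If $G$ is a member and $W\subseteq V(G)$ has at least $f(m)$ elements, then $V(G)$ has a partition $P_1,\dots,P_m$ in which every part meets $W$ and $\mathrm{rk}(L_\alpha,R_\alpha)\le\kappa$ for every $\alpha$. Here $L_\alpha=\bigcup_{i<\alpha}P_i$ and $R_\alpha=\bigcup_{i>\alpha}P_i$.*

### Proof for hereditary graph classes

Let $\mathcal G$ be hereditary and not labelled-wqo. If it has bounded clique-width, Fact A gives tracks. Two cases remain.

**Case 1: $\mathcal G$ is not pattern-free.** For any $n$, take a $(2n,n)$-pattern in $\mathcal G$. We choose two vertices $a_j=(i_j,j)$ and $b_j=(i'_j,j)$ in each layer. Start with $i_1=1$ and $i'_1=2n$. If $\sim_j$ is $=$ or $\ne$, keep the same two rows in the next layer. Otherwise put $i_{j+1}=i_j+1$ and $i'_{j+1}=i'_j-1$. Throughout, $i_j<i'_j$.

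In both situations, each of $a_{j+1},b_{j+1}$ is adjacent to exactly one of $a_j,b_j$. No vertex in a layer at distance at least two from layer $j$ has this property.

Restrict the graph to the chosen vertices. Label each by its letter, $a$ or $b$, and by its layer modulo 3. Let $\varphi((x,x'),(y,y'))$ say that:

- $y$ has letter $a$ and $y'$ has letter $b$;
- both have the residue following that of $x$;
- each is adjacent to exactly one of $x,x'$.

The only successor of $(a_j,b_j)$ is $(a_{j+1},b_{j+1})$. So $\mathcal G$ has tracks.

**Case 2: $\mathcal G$ is pattern-free and has unbounded clique-width.** We find a hereditary subclass of bounded clique-width that is not labelled-wqo. Fact A then gives tracks.

Take $\kappa$ from Fact C and put $K=2^\kappa$. Fix $n>2K+1$, and let $m$ be sufficiently large in terms of $n$ and $K$. Facts B and C give a graph $G\in\mathcal G$, a well-linked set $W$, and a partition $P_1,\dots,P_m$ as in Fact C.

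*Step 1: one rule governs all distant pairs.* A matrix of rank at most $\kappa$ over $\mathbb F_2$ has at most $K$ distinct rows and at most $K$ distinct columns. So there are maps $\ell_\alpha:L_\alpha\to[K]$ and $r_\alpha:R_\alpha\to[K]$ such that vertices with equal $\ell_\alpha$ have the same neighbours in $R_\alpha$, and vertices with equal $r_\alpha$ have the same neighbours in $L_\alpha$.

Let $\alpha<\alpha'$, $u\in L_\alpha$ and $v\in R_{\alpha'}$. Since $R_{\alpha'}\subseteq R_\alpha$ and $L_\alpha\subseteq L_{\alpha'}$, the adjacency of $u$ and $v$ depends only on $(\ell_\alpha(u),r_{\alpha'}(v))$. Let $\Delta_{\alpha\alpha'}\subseteq[K]^2$ be the set of pairs that give an edge. By Ramsey's theorem there are $\alpha_1<\dots<\alpha_n$ for which all $\Delta_{\alpha_i\alpha_j}$ equal one relation $\Delta$.

Define the *level* of $v\in P_\alpha$ as the number of indices $i$ with $\alpha_i\le\alpha$. Each of the levels $1,\dots,n$ meets $W$. For $v$ of level $i$, put
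$$\ell(v)=\ell_{\alpha_{i+1}}(v),\qquad r(v)=r_{\alpha_{i-1}}(v),$$
using the value 1 when an index is out of range. If $u$ has level $i$ and $v$ has level $j\ge i+3$, then $i+1<j-1$, and therefore
$$uv\in E(G)\iff(\ell(u),r(v))\in\Delta.\tag{3}$$

*Step 2: the exceptions contain a long shortest path.* For distinct vertices $u,v$, draw an arc $u\to v$ if (3) fails. (Describing low-rank cuts by such a digraph is an idea from [5].) An arc raises the level by at most two.

Choose $X\subseteq W$ with one vertex from each of the levels $1,\dots,K+1$. Choose $X'\subseteq W$ with one vertex from each of the levels $n-K,\dots,n$. Let $Z$ be the set of vertices reachable from $X$ along arcs, including $X$ itself.

No arc leaves $Z$, so (3) holds whenever $u\in Z$ and $v\notin Z$. The matrix of this cut has at most $K$ distinct rows, and hence rank at most $K$. If $Z$ missed $X'$, well-linkedness would force rank at least $K+1$. So there is a directed path from $X$ to $X'$. Let $p_1,\dots,p_t$ be a shortest one. It has at least $(n-2K-1)/2$ arcs.

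*Step 3: these paths induce graphs of bounded clique-width.* Let $H_n$ be the subgraph of $G$ induced by $p_1,\dots,p_t$. Since the path is shortest, (3) holds for $(p_i,p_j)$ whenever $j\ge i+2$.

Build $H_n$ in the order $p_1,p_2,\dots$, using the labels $[K]\cup\{\text{new},\text{previous}\}$. Create $p_j$ with label new. Join it to each label $c\in[K]$ with $(c,r(p_j))\in\Delta$, and to previous if $p_{j-1}p_j$ is an edge. Then rename previous to $\ell(p_{j-1})$ and new to previous. Thus $H_n$ has clique-width at most $K+2$.

*Step 4: they are not labelled-wqo.* Choose infinitely many $H_n$ with the same $\Delta$ and strictly increasing sizes. Label the vertices by $(\ell,r)$, and give $p_1$ and $p_t$ two special marks. A labelled embedding preserves arcs and both endpoints. An embedding of an earlier graph into a later one would therefore shorten the later shortest path, which is impossible.

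The induced subgraphs of the $H_n$ form the required subclass.

### From graphs to structures

Let $\mathcal K$ be a class of structures with colour set $C$ that is not labelled-wqo. Put $\Theta=C\sqcup\{\mathrm{hub},\mathrm{out}\}$. For $S\in\mathcal K$, let $G(S)$ be the graph on $S\times\Theta$ with these edges:

- $(x,\mathrm{hub})$ is joined to every other vertex $(x,t)$;
- $(x,\mathrm{out})$ is joined to $(y,c)$ when $S(x,y)=c$.

Given a labelling of $S$, label $(x,t)$ by $t$ and the label of $x$. Because of the hub edges, any labelled embedding $G(S)\to G(S')$ has the form $(x,t)\mapsto(g(x),t)$. The other edges make $g$ a labelled embedding $S\to S'$. Hence the hereditary closure of $\{G(S):S\in\mathcal K\}$ is not labelled-wqo, and so it has tracks.

Take a long track in an induced subgraph $H$ of $G(S)$. Then $S$ is large, so we can mark distinct elements $e_t\in S$, for $t\in\Theta$, by singleton predicates. Code the vertex $(x,t)$ by the pair $(x,e_t)$. With finitely many further unary predicates on $S$, membership in $H$, equality, adjacency and the predicates of $H$ are all quantifier-free properties of codes. The track formula therefore translates into an existential formula over $S$, on tuples twice as long. So $\mathcal K$ has tracks. ∎

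## 7. Proof of Theorem 2

**Part 1** follows from Lemma 5.

**Part 2.** By Sections 3 and 4, it suffices to show that $P^h$ is tame. Take a labelled finite substructure of $P^h_w$, and add $\mu(a)$ to the label of each element $a$. List its occurring values as $a_1,\dots,a_n$ in order of first occurrence. For $i<j$,
$$\mathrm{gap}(a_i,a_j)=\max_{i\le l<j}\mathrm{gap}(a_l,a_{l+1}).$$
Cut the list at the gaps equal to $h$, cut each piece at the gaps equal to $h-1$, and continue down to 0. This gives a list of lists, nested to depth $h+1$, whose atoms are labels. Keep the labels of the non-occurring values in a separate list.

By repeated use of Higman's lemma, these pairs of lists are well-quasi-ordered by nested subsequence embedding. Such an embedding preserves labels, order, and the nesting level at which two atoms are separated. That level determines their gap. So it gives an embedding of the labelled structures.

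**Part 3.** Let $\Gamma=\{\mathsf{req},\mathsf{ack}\}$, with $\pi(\mathsf{req})=\varepsilon$ and $\pi(\mathsf{ack})=0$. Let $\mathsf{before}$ be the observation that the register value and the current value are distinct, both are acknowledged later, and the register value is acknowledged first. As usual, $\downarrow$ stores the current value and $\uparrow$ tests equality with the stored value. The sentence
$$\mathsf G\Big(\mathsf{req}\to{\downarrow}\,\neg\mathsf X\big(\neg(\mathsf{ack}\wedge{\uparrow})\ \mathsf U\ (\mathsf{req}\wedge\neg\mathsf{before})\big)\Big)$$
says that simultaneously pending requests are served in first-in-first-out order. It has freeze depth one, so two pebbles suffice. For distinct $a_1,\dots,a_n$ and a permutation $\rho$, the word
$$(\mathsf{req},a_1)\cdots(\mathsf{req},a_n)\,(\mathsf{ack},a_{\rho(1)})\cdots(\mathsf{ack},a_{\rho(n)})$$
satisfies it if and only if $\rho$ is the identity.

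Alternating one-register automata with guess and spread [11], and class memory automata [2], can both be viewed as nondeterministic left-to-right machines invariant under permutations of $D$. Apart from the current position and letter, a configuration consists of finite control and a map from $D$ to a fixed finite set. In the first model, a value is mapped to the set of states of the threads holding it. In the second, it is mapped to its class memory.

Suppose such a machine accepts our language. Take an accepting run on the word above, with $\rho$ the identity and $n$ large. Just before the run leaves the last request, two of $a_1,\dots,a_{n-1}$ have the same image under the map. Swap these two values in the remaining input and the remaining run. The result is an accepting run for a nonidentity $\rho$, a contradiction.

This excludes data automata by [2], and top view weak PA by [22].

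**Part 4.** A *nested counter system* of order $h$ rewrites finite unordered rooted trees of height at most $h$, whose nodes carry states. A rule $(p_0,\dots,p_i)\to(q_0,\dots,q_j)$ selects a path from the root with states $p_0,\dots,p_i$. It gives the node at depth $l$ the state $q_l$, for each $l\le\min(i,j)$. If $j>i$, it appends a new path with states $q_{i+1},\dots,q_j$. If $j<i$, it deletes the subtree at the selected node of depth $j+1$.

*Coverability* asks whether a given tree can reach a tree from which a given target is obtained by deleting subtrees. With $h$ part of the input, it is $\mathbf F_{\varepsilon_0}$-complete ([7], with a corrected proof in [1]).

We simulate such a system by a program over $P^h_w$. For occurring values and $0\le l\le h$, write $x\equiv_l y$ if $x=y$ or $\mathrm{gap}(x,y)\le h-l$. These are nested equivalence relations with quantifier-free definitions. Their classes $[x]_l$ form a tree of height $h$. For a suitable $w$, every inner node has as many children as we wish.

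Represent a configuration as a subtree containing the root. The set variable $N_{l,q}$ is the union of the depth-$l$ classes that carry state $q$. To apply a rule, pick $x$ with $x\in N_{l,p_l}$ for all $l\le i$. Then:

- for $l\le\min(i,j)$, move $[x]_l$ from $N_{l,p_l}$ to $N_{l,q_l}$;
- if $j>i$, assume that $x$ lies in no $N_{i+1,q}$, and add $[x]_l$ to $N_{l,q_l}$ for $i<l\le j$;
- if $j<i$, remove $[x]_{j+1}$ from every $N_{l,q}$ with $l>j$.

The initial tree is set up, and the target is detected, by picking one element per node and using quantifier-free tests and assignments.

Every run of the program represents a run of the system. Every finite run of the system can be reproduced when the branching is large enough. Lemma 6 gives an elementary reduction. ∎

## 8. Proof of Theorem 3

**Undecidability.** Suppose $M$ fails both identities. As a function of $(s,t)$, the product $sts$ then differs from both $sst$ and $tss$. With all $a_i,b_i$ distinct, take
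$$w=a_1b_1\,(a_2b_2a_1)(a_3b_3a_2)\cdots(a_nb_na_{n-1}).$$
For $i<n$, the colour $T^M_w(a_i,b_j)$ is $sts$ if $j\in\{i,i+1\}$, and is $sst$ or $tss$ otherwise. With predicates for the $a_i$ and the $b_j$, a quantifier-free formula defines the path $b_1,a_1,b_2,a_2,\dots,b_n$. Lemma 8 applies.

**Upper bounds.** Suppose $M$ satisfies $xyx=xxy$. Then every occurrence of a value can be moved next to its first occurrence without changing the product. If $a$ occurs $i$ times, $b$ occurs $j$ times and $a$ comes first, then $T^M_w(a,b)$ is the function $s^it^j$. It is therefore determined by the two diagonal colours and the order of first occurrences. Non-occurring values can be put last in any order. For the identity $xyx=yxx$, use last occurrences instead.

Let $U$ be as in (2), and let $p$ be its number of colours, which is elementary in the size of the automaton. Code a finite substructure of $U_v$ by the word of its diagonal colours in the order just described. A subword embedding of codes gives an embedding of structures. If $M$ is commutative, order is irrelevant. We then use the vector of colour counts in $\mathbb N^p$, ordered componentwise.

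Take a shortest accepted word, of length $n$, and fix a value $a_0$. For $0\le i\le n$, write the word as $u_iv_i$ with $|u_i|=i$. Let $S_i$ be the restriction of $U_{v_i}$ to $a_0$ and the values in $u_i$. Then $|S_i|\le i+1$.

Suppose $g:S_i\to S_j$ were an embedding with $i<j$. Prepend the letters of $u_i$ one by one to $v_i$, and their $g$-images to $v_j$. By the update rule, $g$ remains an embedding after each step. Hence
$$U_{g(u_i)v_j}(g(a_0),g(a_0))=U_{u_iv_i}(a_0,a_0).$$
The shorter word $g(u_i)v_j$ would be accepted, a contradiction.

So the codes of $S_0,\dots,S_n$ form a sequence in which term $i$ has size at most $i+1$ and no term is below a later one. The length function theorems bound such sequences by $F_\omega(e(p))$ over $\mathbb N^p$ [12], and by $F_{\omega^\omega}(e(p))$ over words on $p$ letters [20]. Here $F_\alpha$ is the fast-growing function and $e$ is primitive recursive. Testing all words up to that length, up to renaming of values, gives both upper bounds.

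**Lower bounds.** For any $M$, phase 3 of Lemma 8, started with an arbitrary finite set of tokens, simulates a counter machine with resets. Control-state reachability for such machines is $\mathbf F_\omega$-hard [21].

Now let $M$ be noncommutative. Write $x<y$ if $x\ne y$ and the colour of $(x,y)$ is the function $st$. On the values of a word without repetitions, this is the order of positions. A program can therefore choose a finite set $Y$ and enforce that $<$ is a strict linear order on it, and arbitrarily large $Y$ can survive.

We simulate a lossy channel system. For each channel, keep disjoint subsets $C_m\subseteq Y$, one for each message $m$. Their union, read in increasing order, is the content of the channel.

- To send $m$, pick $x\in Y$, remove all elements $\ge x$ from the channel, and add $x$ to $C_m$.
- To receive $m$, pick $x\in C_m$ and remove all elements $\le x$ from the channel.

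Every run of this program represents a lossy run. Conversely, in a lossy run each loss can be postponed until a later message of that channel is received. The program reproduces the resulting run when $Y$ is large enough. Control-state reachability for lossy channel systems is $\mathbf F_{\omega^\omega}$-hard [6]. Lemma 6 completes both reductions. ∎

**Corollary 10.** *Two decidable extensions of the top view model can be undecidable when combined.*

*Proof.* Let $M_1=\{1,s,t\}$ with $xy=x$ for $x\ne1$, and let $M_2$ be the opposite monoid. They compare first occurrences and last occurrences, respectively. Each satisfies exactly one of the two identities, and $M_1\times M_2$ satisfies neither. The comparator $T^{M_1\times M_2}$ carries the same information as $T^{M_1}$ and $T^{M_2}$ together. ∎

## References

1. A. R. Balasubramanian, F. Schmidt. The complexity of nested reset counter systems. LICS 2026; arXiv:2605.14850.
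2. H. Björklund, T. Schwentick. On notions of regularity for data languages. *Theoret. Comput. Sci.* 411, 2010.
3. M. Bojańczyk, L. Braud, B. Klin, S. Lasota. Towards nominal computation. POPL 2012.
4. M. Bojańczyk, C. David, A. Muscholl, T. Schwentick, L. Segoufin. Two-variable logic on data words. *ACM Trans. Comput. Log.* 12, 2011.
5. M. Bojańczyk, M. Pilipczuk, W. Przybyszewski, M. Sokołowski, G. Stamoulis. Low rank MSO. Preprint, 2025.
6. P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. LICS 2008.
7. N. Decker, D. Thoma. On freeze LTL with ordered attributes. FoSSaCS 2016.
8. S. Demri, R. Lazić. LTL with the freeze quantifier and register automata. *ACM Trans. Comput. Log.* 10, 2009.
9. M. Dumas, A. Lopez. Well-quasi-ordered classes of bounded clique-width. LICS 2026; numbering as in arXiv:2601.18571.
10. J. Duron, N. Mählmann, S. Toruńczyk. Hereditary 2-WQO graph classes have bounded clique-width. Preprint, arXiv:2607.10939, 2026.
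11. D. Figueira. Alternating register automata on finite data words and trees. *Log. Methods Comput. Sci.* 8(1), 2012.
12. D. Figueira, S. Figueira, S. Schmitz, Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. LICS 2011.
13. S. Guha, A. Manuel, S. P. Rishal. Set automata and limits of decidability of two-variable logic on data words. arXiv:2605.09077, 2026.
14. S. Lasota. Decidability border for Petri nets with data: WQO dichotomy conjecture. Petri Nets 2016.
15. F. Neven, T. Schwentick, V. Vianu. Finite state machines for strings over infinite alphabets. *ACM Trans. Comput. Log.* 5, 2004.
16. S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* 96, 2006.
17. O. Padon, N. Immerman, S. Shoham, A. Karbyshev, M. Sagiv. Decidability of inferring inductive invariants. POPL 2016.
18. M. Pouzet. Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation. *C. R. Acad. Sci. Paris* 274, 1972.
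19. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8, 2016.
20. S. Schmitz, Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. ICALP 2011.
21. Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS 2010.
22. T. Tan. On pebble automata for data languages with decidable emptiness problem. *J. Comput. System Sci.* 76, 778–791, 2010; arXiv:0910.5844.
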